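# Separating the additivities of the Laver and Miller ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the consistency of $\mathrm{add}(m^0)<\mathrm{add}(\ell^0)$. We also obtain the Goldstern–Repický–Shelah–Spinas configuration $\mathrm{add}<\mathrm{cov}=\mathfrak c$, for both ideals at once, with the additivity equal to any prescribed regular uncountable cardinal. Finally, we prove in ZFC that in this configuration $\mathfrak c$ must be the successor of the additivity.

## 1. Introduction

Let $\mathbb T$ be Laver forcing $\mathbb L$ or Miller forcing $\mathbb M$. Its ideal $t^0$ (respectively $\ell^0$ or $m^0$) consists of the sets $X\subseteq\omega^\omega$ such that every $p\in\mathbb T$ has an extension $q$ with $[q]\cap X=\emptyset$. We call these sets *null*. Write $\mathrm{col}(\mathbb T)$ for the least cardinal to which $\mathbb T$ collapses $\mathfrak c$. For $n\le\omega$, let $\mathfrak h(n)$ be the distributivity number of the full product $(\mathcal P(\omega)/\mathrm{fin})^n$.

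### Previous results

Goldstern, Repický, Shelah and Spinas [GRSS] proved the consistency of
$$\omega_1=\mathrm{add}(\ell^0)=\mathrm{add}(m^0)<\mathrm{cov}(\ell^0)=\mathrm{cov}(m^0)=\mathfrak c=\omega_2 .$$
Martin's axiom makes both additivities $\mathfrak c$ [JMS, GJS], and Spinas [Sp] developed amoeba forcings for both kinds of trees. Shelah and Spinas proved $\mathrm{col}(\mathbb T)\le\mathfrak h(n)$ for every finite $n$ [SS98], and later studied how to separate the cofinalities of tree ideals [SS23]. For Sacks forcing, Repický [Re] characterized the collapse of the continuum by the additivity of the ideal, assuming $\mathfrak d=\mathfrak c$.

To my knowledge, no model was known with $\mathrm{add}(\ell^0)\ne\mathrm{add}(m^0)$, or with $\omega_1<\mathrm{add}(t^0)<\mathrm{cov}(t^0)$.

### New results

In Theorems 1 and 2, $\kappa$ is any regular uncountable cardinal. The ground model satisfies GCH and $\diamondsuit(S)$, where $S=\{\gamma<\kappa^+:\mathrm{cf}\,\gamma=\kappa\}$. For example, it may be $L$.

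**Theorem 1.** Some ccc extension satisfies
$$\kappa=\mathrm{add}(m^0)<\mathrm{add}(\ell^0)=\mathrm{cov}(\ell^0)=\mathrm{cov}(m^0)=\mathfrak h(\omega)=\mathfrak c=\kappa^+ .$$

**Theorem 2.** Some ccc extension satisfies
$$\kappa=\mathrm{add}(\ell^0)=\mathrm{add}(m^0)<\mathrm{cov}(\ell^0)=\mathrm{cov}(m^0)=\mathfrak c=\kappa^+ .$$

Let $(H_{\mathbb L})$ be the statement $\mathfrak b=\mathfrak c$, and let $(H_{\mathbb M})$ be $\mathfrak d=\mathfrak c$.

**Theorem 3 (ZFC).**

(a) $\mathrm{col}(\mathbb T)\le\mathrm{add}(t^0)$, with equality if $\mathfrak b=\mathfrak c$.

(b) $(H_{\mathbb T})$ implies $\mathrm{cov}(t^0)\le\min\{\mathfrak h,\mathrm{add}(t^0)\}^+$.

(c) If $\mathrm{add}(t^0)<\mathrm{cov}(t^0)=\mathfrak c$, then $\mathfrak c=\mathrm{add}(t^0)^+$.

Additivities are regular. So Theorems 2 and 3 show that the possible pairs of values in the configuration of [GRSS] are exactly $(\kappa,\kappa^+)$ with $\kappa$ regular and uncountable.

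The introduction of [SS98] remarks, without proof, that neither forcing collapses $\mathfrak c$ below $\mathfrak h(\omega)$. For Miller forcing this fails in the model of Theorem 1, where $\mathrm{col}(\mathbb M)=\kappa<\mathfrak h(\omega)=\mathrm{col}(\mathbb L)$.

I do not settle whether $\mathrm{add}(\ell^0)<\mathrm{add}(m^0)$ is consistent, or whether the hypothesis in Theorem 3(b) is necessary.

### Sources

Preserving a refining matrix along a finite support iteration of Laver forcings with ultrafilters is a method of Brendle for separating distributivity numbers; see [Br]. The analysis of names descends from the rank arguments of [BD]. Systems of trees come from [JMS, GJS, GRSS]. Lemma 6.2 adapts the Cantor scheme of [SS98, §2].

Besides standard facts, and one quoted in Lemma 2.2(c), we use the following.

* **(K1)** [GRSS, 1.1] $\mathfrak p\le\mathrm{add}(t^0)$, $\mathrm{cov}(\ell^0)\le\mathfrak b$ and $\mathrm{cov}(m^0)\le\mathfrak d$.
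* **(K2)** [GRSS, 2.6, 2.7] $\mathrm{col}(\mathbb T)\le\mathfrak h$. If $\mathfrak b=\mathfrak c$, then $\mathrm{add}(t^0)\le\mathrm{col}(\mathbb T)$.
* **(K3)** [BKW, §2] Assume $(H_{\mathbb T})$. A tree incompatible with each of fewer than $\mathfrak c$ trees has a subtree whose body is disjoint from all their bodies.

## 2. Trees and systems

Put $\Sigma=\omega^{<\omega}$. "Tree" and "subtree" refer to members of $\mathbb T$. We replace $\mathbb M$ by its dense subset of trees in which every node has one or infinitely many successors.

Let $\mathrm{Sp}(p)$ be the set of splitting nodes of $p$, and let $p_t$ be the subtree of nodes comparable with $t$. A *pure* subtree is one with the same stem. If $p$ has stem $s$, its *cones* are the trees $p_{s^\frown n}$, and we put
$$N(p)=\begin{cases}\{s^\frown n:s^\frown n\in p\}&\text{if }\mathbb T=\mathbb L,\\ \mathrm{Sp}(p)\setminus\{s\}&\text{if }\mathbb T=\mathbb M.\end{cases}$$
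Write $q\le^*p$ if $p,q$ have the same stem and almost all cones of $q$ are contained in $p$.

The natural isomorphism $\Sigma\to\mathrm{Sp}(p)$ identifies $\omega^\omega$ with $[p]$, and $\mathbb T$ with the set of subtrees of $p$. Consequently:

> $(*)$ There is an increasing sequence of null sets, of length $\mathrm{add}(t^0)$, whose union meets the body of every tree.

The next lemma is essentially [GRSS, 2.5].

**Lemma 2.1.** Assume $(H_{\mathbb T})$. Every dense open $D\subseteq\mathbb T$ contains a maximal antichain $A$, with pairwise disjoint bodies, such that any $[p]$ covered by these bodies is covered by fewer than $\mathfrak c$ of them.

*Proof.* Enumerate $\mathbb T$ as $\langle p_\xi:\xi<\mathfrak c\rangle$. At stage $\xi$, choose $x_\xi\in[p_\xi]$ outside the bodies of the trees already in $A$, if possible. If $p_\xi$ is incompatible with all those trees, add to $A$ a subtree of $p_\xi$ in $D$ whose body misses their bodies and all points chosen so far. This is possible by (K3), and because every tree has $\mathfrak c$ subtrees with disjoint bodies. No chosen point is ever covered, which gives the last assertion. ∎

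A *system* is a family $\bar p=\langle p^s:s\in\Sigma\rangle$ of trees such that $p^s$ has stem $s$, and $p^t=(p^s)_t$ for $t\in\mathrm{Sp}(p^s)$. Put $\bar q\le\bar p$ if $q^s\le^*p^s$ for all $s$.

A system is specified by the sets $B_s$ of next splitting nodes of $p^s$ above $s$. Each $B_s$ can be any infinite set of proper extensions $u$ of $s$ with distinct values $u(|s|)$. For $\mathbb L$, the extensions must be immediate. In particular, every tree occurs in a system.

**Lemma 2.2.**

(a) Decreasing sequences of systems of length less than $\mathfrak p$ have lower bounds.

(b) If $q$ is a pure subtree of $p^s$, there is $\bar q\le\bar p$ with $q^s=q$, and with $q^t=p^t$ whenever $\mathrm{Sp}(p^t)\cap\mathrm{Sp}(q)=\emptyset$.

(c) If $X$ is null, the systems $\bar p$ with $[p^s]\cap X=\emptyset$ for all $s$ are dense.

*Proof.* (a) Let $\langle\bar p_i\rangle$ be the sequence. For each $s$, take a pseudo-intersection $B_s\subseteq N(p_0^s)$ of the sets
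$$\{u\in N(p_i^s):u(|s|)>m\},\tag{1}$$
and thin it to have distinct values $u(|s|)$. As $\mathfrak p\le\mathfrak b$, we can delete finitely many elements from each $B_s$ so that, for each $i$, we have $B_s\subseteq N(p^s_i)$ for all but finitely many $s$.

Let $\bar q$ be the resulting system, and fix $i$ and $s$. Almost every $u\in B_s$ belongs to $N(p_i^s)$ and has no extension that is exceptional for $i$. The cone of $q^s$ through such a $u$ is contained in $p_i^s$.

(b) For $t\in\mathrm{Sp}(q)$, replace $B_t$ by the set of next splitting nodes of $q$ above $t$. Leave the other $B_t$ unchanged.

(c) This is [GRSS, Facts 1.3 and 1.6]. ∎

## 3. Matrices and their preservation

Fix a regular uncountable $\kappa$. Let $Z=\omega\times K$, where $K=2^\omega$ for Theorem 1 and $K$ is a single point for Theorem 2.

The sets $\{n\}\times K$ are *columns*. A subset of $Z$ is *bounded* if it meets finitely many columns. In $Z$, "almost contained" and "almost disjoint" are understood modulo bounded sets. A *selector* is an unbounded set with at most one point in each column. Clopen sets are reinterpreted in extensions by their codes.

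A *matrix* is a sequence $\langle\mathcal A_j:j<\kappa\rangle$ such that:

* each $\mathcal A_j$ is a possibly empty, almost disjoint family of unbounded clopen subsets of $Z$;
* for $j<j'$, every member of $\mathcal A_{j'}$ is almost contained in a member of $\mathcal A_j$.

Let $\mathcal I_j$ be the ideal generated by $\mathcal A_j$ and the columns. These ideals decrease with $j$. The matrix is *good* if no selector, equivalently no unbounded set, belongs to every $\mathcal I_j$. In that case, given countably many unbounded sets, some $\mathcal I_j$ contains none of them.

**Lemma 3.1.**

(a) Forcings of size less than $\kappa$ preserve goodness.

(b) Let $\langle V_\beta:\beta\le\delta\rangle$ be the models along a finite support ccc iteration, with $\mathrm{cf}\,\delta=\omega$. Let $\langle\mathcal A^\beta:\beta<\delta\rangle\in V_\delta$ be a levelwise increasing sequence of matrices, with $\mathcal A^\beta$ good in $V_\beta$. Then their union is good in $V_\delta$.

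*Proof.* Suppose a condition $p$ forces that $\dot Y$ is a selector. A decreasing sequence below $p$ deciding all columns and digits of the points of $\dot Y$ determines a ground model selector $Y'$. If $A$ is a ground model clopen set and $p\Vdash\dot Y\subseteq A$, then $Y'\subseteq A$.

(a) If goodness fails, there is one condition that, for unboundedly many $j$, forces $\dot Y\subseteq A_j$ for some specific clopen $A_j\in\mathcal I_j$. Then $Y'$ contradicts goodness in the ground model.

(b) Let $\delta=\sup_n\delta_n$, and suppose a selector $Y\in V_\delta$ lies in all the ideals. For each $j$ there are $n$ and a clopen $A_j\in\mathcal I_j^{\delta_n}$ such that, over $V_{\delta_n}$, the remaining forcing forces $\dot Y\subseteq A_j$. This uses the finiteness of supports. One $n$ works for unboundedly many $j$. Forming $Y'$ in $V_{\delta_n}$ gives a contradiction. ∎

Let $\Lambda$ be a set of finite sequences from $\Sigma$, closed under initial segments. Call its elements *positions*. For $t\in\Lambda$, let $F_t$ be a nonprincipal ultrafilter on $\Sigma$ containing $\{u:t^\frown u\in\Lambda\}$.

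Let $\mathbb P(F)$ be the associated Laver-type forcing. Its conditions are downward closed sets $T\subseteq\Lambda$ with a stem, such that $\{u:t^\frown u\in T\}\in F_t$ for all $t\in T$ extending the stem. Finitely many conditions with the same stem have a common extension, so $\mathbb P(F)$ is $\sigma$-centered.

Write $t\Vdash^*\psi$ if some condition with stem $t$ forces $\psi$. Gluing conditions shows that
$$t\Vdash^*\psi\iff\{u:t^\frown u\Vdash^*\psi\}\in F_t.\tag{2}$$
Exactly one of $t\Vdash^*\psi$ and $t\Vdash^*\neg\psi$ holds. Indeed, if neither held, (2) would produce a condition with no extension deciding $\psi$.

Given $\varphi:\Sigma\to Z$ and an ultrafilter $U$ on $\Sigma$, say that $a$ *captures* $(\varphi,U)$ if $\varphi^{-1}(a)\in U$ and no bounded set has its preimage in $U$. At most one member of $\mathcal A_j$ captures a given pair. If $a$ captures a pair, so does every set almost containing $a$.

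Call $F$ *free* if, for every family $\langle\varphi_t:t\in\Lambda\rangle$ of maps $\Sigma\to Z$, there is $j$ such that each $a\in\mathcal A_j$ captures $(\varphi_t,F_t)$ for only finitely many $t$. Every larger $j$ then works too.

**Lemma 3.2.** If the matrix is good and $F$ is free, then $\mathbb P(F)$ preserves goodness.

*Proof.* Let $\langle\dot z_k:k<\omega\rangle$ name a selector, listed in order of columns. Let $\hat Z=Z\cup\{\infty\}$ be the one-point compactification. There is a unique $z_k(t)\in\hat Z$ such that, for all clopen $O\subseteq\hat Z$,
$$z_k(t)\in O\iff t\Vdash^*\dot z_k\in O.$$
By (2), $z_k(t)$ is the $F_t$-limit of the points $z_k(t^\frown u)$. If $z_k(t)\neq\infty$, its column has index at least $k$.

Call $t$ *active* if, for some $k$, we have $z_k(t)=\infty$ but $z_k(t^\frown u)\in Z$ for $F_t$-most $u$. For active $t$, fix such a $k$, and let $\varphi_t(u)=z_k(t^\frown u)$ for those $u$. Define all other values of the maps $\varphi_t$ arbitrarily.

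Choose $j$ witnessing freeness for this family. Increase it so that $\{z_k(t):k<\omega\}\notin\mathcal I_j$ whenever this set is contained in $Z$.

Suppose $T$ forces all $\dot z_k$ into $A$, a finite union of columns and members of $\mathcal A_j$. As $A$ is closed in $Z$, we have $z_k(t)\in A\cup\{\infty\}$ for every $t\in T$ extending the stem.

Let $t_0\in T$ extend the stem. By the choice of $j$, there is $k$ with $z_k(t_0)=\infty$. Some $t\in T$ extending $t_0$ must be active. Otherwise we could build a condition with stem $t_0$ all of whose positions from $t_0$ on satisfy $z_k(t)=\infty$. No extension of that condition could decide the column of $\dot z_k$.

So $T$ has infinitely many active positions $t$ above its stem. For each of them, $(\varphi_t,F_t)$ is captured by one of the finitely many members of $\mathcal A_j$ making up $A$. This contradicts the choice of $j$. Hence the selector is forced to lie outside $\mathcal I_j$. ∎

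## 4. Choosing the ultrafilters

Throughout this section, fix a good matrix.

We need a notion of largeness in a Miller tree $q$ with stem $s$. For $s^\frown n\in q$, let $C_n$ be the set of splitting nodes extending $s^\frown n$. Call $Y$ *large at $n$* if there is $v\in C_n$ such that every member of $C_n$ extending $v$ has an extension in $Y\cap C_n$.

If a finite union is large at $n$, so is one of its terms. If $Y$ is large at $n$, a direct recursion gives a subtree of $q_{s^\frown n}$ whose splitting nodes all lie in $Y$. Thus, if $Y$ is large at infinitely many $n$, then $N(q')\subseteq Y$ for some pure subtree $q'$ of $q$.

In particular, for either forcing and any $Y\subseteq\Sigma$, every tree has a pure subtree $q'$ with $N(q')$ contained in or disjoint from $Y$.

**Lemma 4.1.** For every tree $q$ and every $\varphi:\Sigma\to Z$, one of the following holds.

(i) $\varphi[N(q')]$ is bounded for some pure subtree $q'$.

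(ii) There is $j$ such that, for every $a\in\mathcal A_j$, some pure subtree $q'$ satisfies $\varphi[N(q')]\cap a=\emptyset$.

*Proof.* For $\mathbb L$, if $\varphi[N(q)]$ is unbounded, any $j$ with $\varphi[N(q)]\notin\mathcal I_j$ witnesses (ii).

For $\mathbb M$, suppose first that, for infinitely many $n$, all the sets $\varphi[\{w\in C_n:w\supseteq v\}]$ with $v\in C_n$ are unbounded. Choose $j$ so that none of these countably many sets is in $\mathcal I_j$. For $a\in\mathcal A_j$, the set $\varphi^{-1}(Z\setminus a)$ is large at all these $n$. This gives (ii).

Otherwise, for almost all $n$, the preimage of some compact set is large at $n$. By compactness, there is $z_n\in Z$ such that $\varphi^{-1}(O)$ is large at $n$ for every neighbourhood $O$ of $z_n$. If one column contains $z_n$ for infinitely many $n$, take $O$ to be that column to get (i). If not, choose $j$ such that the set of all $z_n$ is outside $\mathcal I_j$. For $a\in\mathcal A_j$, the open set $Z\setminus a$ contains infinitely many $z_n$. This gives (ii). ∎

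We will also use the following property, which a matrix may or may not have.

> **(N)** For every selector $Y$ there are $j$ and an infinite $Y'\subseteq Y$ almost disjoint from all members of $\mathcal A_j$.

**Lemma 4.2.** Assume $\mathfrak p=\mathfrak c=\kappa$. Let $D_i$, for $i<\kappa$, be dense sets of systems for $\mathbb T$.

(a) Some $\sigma$-centered forcing of size $\kappa$ preserves goodness, adds a dominating real, and adds a real $x$ such that
$$\forall i\ \exists\bar p\in D_i\ \exists s\quad x\in[p^s].$$

(b) Suppose $\mathbb T=\mathbb L$ and (N) holds. Then some $\sigma$-centered forcing of size $\kappa$ preserves goodness and adds infinite sets $R_s$, for $s\in\Sigma$, such that
$$\forall i\ \exists\bar p\in D_i\ \forall s\quad R_s\setminus N(p^s)\text{ is finite}.$$

*Proof.* By Lemma 2.2(a), any $\kappa$ dense sets can be met by a decreasing chain $\langle\bar p_i:i<\kappa\rangle$ of systems. We meet all the $D_i$. For each $s$ and $Y\subseteq\Sigma$, we also make some $N(p_i^s)$ contained in or disjoint from $Y$. The sets (1) then generate a nonprincipal ultrafilter $U_s$ for each $s$. Each part needs $\kappa$ further requirements on the chain.

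(a) For $s\ne s'$ and $\varphi,\varphi':\Sigma\to Z$, we require:
$$\text{for some }j,\text{ no member of }\mathcal A_j\text{ captures both }(\varphi,U_s)\text{ and }(\varphi',U_{s'}).\tag{3}$$
We show that any system $\bar p$ has an extension guaranteeing (3) for all chains through it. By deleting one cone if $s$ and $s'$ are comparable, arrange that $\mathrm{Sp}(p^s)\cap\mathrm{Sp}(p^{s'})=\emptyset$. By Lemma 2.2(b), we can now pass to pure subtrees of $p^s$ and $p^{s'}$ independently.

Apply Lemma 4.1 to $p^s$ and $\varphi$. In case (i), pass to the given subtree. Then nothing captures $(\varphi,U_s)$. In case (ii), fix the given $j$. There are two possibilities.

* Some pure subtree $q'$ of $p^{s'}$ has $\varphi'[N(q')]\subseteq a$ for some $a\in\mathcal A_j$. Pass to $q'$, and to a pure subtree $q$ of $p^s$ with $\varphi[N(q)]\cap a=\emptyset$. Among the members of $\mathcal A_j$, only $a$ can capture $(\varphi',U_{s'})$, and it does not capture $(\varphi,U_s)$.
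* There is no such $q'$. Every member of $U_{s'}$ contains $N(q')$ for some pure subtree $q'$ of $p^{s'}$. So no member of $\mathcal A_j$ captures $(\varphi',U_{s'})$.

We can therefore arrange all instances of (3).

Let the positions be the sequences $t=\langle u_1,\dots,u_m\rangle$ with $\emptyset=u_0\subsetneq u_1\subsetneq\dots\subsetneq u_m$. Put $F_t=U_{u_m}$. Given $\langle\varphi_t\rangle$, take one $j$ above witnesses to (3) for all pairs of positions with different last nodes. Only finitely many positions have a given last node, so $j$ witnesses freeness. By Lemma 3.2, $\mathbb P(F)$ preserves goodness.

Let $\langle u_m\rangle$ be the generic sequence, and let $x=\bigcup_m u_m$. The function $m\mapsto u_{m+1}(|u_m|)$ is dominating. For each $\bar p$ in the chain, genericity gives $u_{m+1}\in N(p^{u_m})$ for almost all $m$. Hence $x\in[p^{u_m}]$ for large $m$.

(b) For each $s$ and $\varphi$, require that some term $\bar p$ of the chain has $\varphi[N(p^s)]$ almost disjoint from all members of some $\mathcal A_j$. This is automatic if that image is bounded. Otherwise, apply (N) to a selector inside the image, and shrink $N(p^s)$ to the preimage of $Y'$. Thus each pair $(\varphi,U_s)$ is captured at only boundedly many levels.

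Fix $\sigma:\omega\to\Sigma$ taking every value infinitely often. Let all finite sequences from $\Sigma$ be positions, and put $F_t=U_{\sigma(|t|)}$. Then $F$ is free, since for any family $\langle\varphi_t\rangle$ no pair $(\varphi_t,F_t)$ is captured at a sufficiently high level. If $\langle u_m:m<\omega\rangle$ is generic, then $R_s=\{u_m:\sigma(m)=s\}$ is an infinite pseudo-intersection of $U_s$. ∎

## 5. Proofs of Theorems 1 and 2

Put $\lambda=\kappa^+$. We construct a finite support ccc iteration $\langle P_\gamma:\gamma\le\lambda\rangle$ with iterands of size at most $\kappa$. Write $V_\gamma$ for the intermediate models. For $\gamma<\lambda$, they satisfy $\mathfrak c\le\kappa=\kappa^{<\kappa}$.

We simultaneously construct increasing good matrices $\mathcal A^\gamma\in V_\gamma$. We start with empty levels and take unions at limits.

### Bookkeeping

A *task* is a pair $(j^*,\langle K_n:n\in I\rangle)$, where $j^*<\kappa$ and $I\subseteq\omega$ is infinite. Each $K_n$ is a nonempty perfect subset of $K$ if $K=2^\omega$, and equals $K$ otherwise. Ordinary bookkeeping presents one task from $V_\gamma$ at stage $\gamma$, so that every task of $V_\lambda$ is eventually presented.

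We use $\diamondsuit(S)$ in the standard way to obtain guesses in $V_\gamma$, for $\gamma\in S$, with the following property.

> **(G)** Suppose $\mathbb T\in\{\mathbb L,\mathbb M\}$, and $\langle D_i:i<\kappa\rangle\in V_\lambda$ is a sequence of dense sets of systems for $\mathbb T$. Then, for some $\gamma\in S$, the guess is $(\mathbb T,\langle D_i\cap V_\gamma:i<\kappa\rangle)$, and these sets are dense in $V_\gamma$.

In detail, take $P_\lambda\subseteq H(\lambda)$, and let the diamond sequence guess subsets of $H(\lambda)$ along a continuous filtration by sets of size $\kappa$. Code $\mathbb T$ together with all triples $(p,i,\tau)$ such that $\tau$ is a nice name for a system and $p\Vdash\tau\in\dot D_i$. For each $(i,\tau)$, fix a maximal antichain deciding this statement and a nice name for an extension of $\tau$ in $\dot D_i$. Club many stages are closed under these choices. At a stage of cofinality $\kappa$, every nice name for a real comes from an earlier stage. So a correct guess at a closure point in $S$, evaluated by the generic filter, gives (G).

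### The successor step

We pass through models $V_\gamma\subseteq V'_\gamma\subseteq V''_\gamma\subseteq V_{\gamma+1}$.

1. If $\gamma\in S$ and the guess is a sequence of dense sets for some $\mathbb T$, force as in Lemma 4.2. Use part (b) if $K=2^\omega$ and $\mathbb T=\mathbb L$, and part (a) otherwise. The hypotheses are verified below. At other stages, do nothing.
2. Force $\mathfrak p=\mathfrak c=\kappa$ by the usual finite support iteration of length $\kappa$ of $\sigma$-centered posets of size less than $\kappa$, including Cohen forcing.
3. Add a dominating real over $V''_\gamma$, using Lemma 4.2(a).

By Lemmas 3.1 and 4.2, $\mathcal A^\gamma$ remains good in $V_{\gamma+1}$.

Next we handle the task $(j^*,\langle K_n:n\in I\rangle)$. In $V''_\gamma$, choose $x_n\in K_n$, with $x_n\notin V_\gamma$ if $K=2^\omega$. Since $\mathfrak p=\kappa$ there, we can find an infinite $J\subseteq I$ with this property: for each $j\le j^*$, the selector $\{(n,x_n):n\in J\}$ is either almost contained in a member of $\mathcal A_j^\gamma$ or almost disjoint from all its members.

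In $V_{\gamma+1}$, use the dominating real $d$ to thin $J$ so that it almost contains no infinite set from $V_\gamma$. Let $O_n$ be the neighbourhood of $x_n$ determined by its first $d(n)$ digits, or $K$ itself in the one-point case. Put
$$a_\gamma=\bigcup_{n\in J}\{n\}\times O_n .$$
Since $d$ dominates $V''_\gamma$, we have:

* **(A)** For each $j\le j^*$, the set $a_\gamma$ is almost contained in a member of $\mathcal A_j^\gamma$, or is almost disjoint from all its members.
* **(B)** No selector from $V_\gamma$ is almost contained in $a_\gamma$.
* **(C)** If $K=2^\omega$, then $a_\gamma$ is almost disjoint from every selector in $V_\gamma$.

For (A), note that each column of a clopen set depends on finitely many digits. For (C), dominate the first digit at which $x_n$ differs from the selector's point in column $n$.

Form $\mathcal A^{\gamma+1}$ by adding $a_\gamma$ at those levels $j\le j^*$ where the second alternative of (A) holds. This is a matrix. It is good because the levels above $j^*$ have not changed.

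### Limit stages

At limits of countable cofinality, goodness follows from Lemma 3.1(b).

At a limit $\delta\le\lambda$ of uncountable cofinality, any selector $Y$ lies in some $V_\beta$ with $\beta<\delta$. Choose $j$ with $Y\notin\mathcal I_j^\beta$. Then $Y$ never enters the $j$-th ideal. Indeed, if it first entered at stage $\gamma+1$, there would be a clopen $A\in\mathcal I_j^\gamma$ such that $Y\setminus A$ is a selector from $V_\gamma$ almost contained in $a_\gamma$. This contradicts (B).

### The hypotheses of step 1

Let $\gamma\in S$. Every family of fewer than $\kappa$ reals in $V_\gamma$ appears at an earlier stage. So step 2 ensures $V_\gamma\models\mathfrak p=\mathfrak c=\kappa$.

Suppose $K=2^\omega$. We verify (N) in $V_\gamma$. Given a selector $Y$, choose $\beta<\gamma$ and $j$ with $Y\in V_\beta$ and $Y\notin\mathcal I_j^\beta$. By (C), all members added from step $\beta$ on are almost disjoint from $Y$. So only $\mathcal A_j^\beta$ matters.

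If only finitely many of its members meet $Y$ infinitely, remove them from $Y$ to obtain $Y'$. Otherwise choose, in $V_\beta$, distinct members $b_k$, for $k<\omega$, each meeting $Y$ infinitely. For each $a\in\mathcal A_j^\beta$, a function of $k$ in $V_\beta$ bounds the columns met by $a\cap b_k$ whenever $b_k\ne a$. In $V_{\beta+1}$, choose $y_k\in Y\cap b_k$ whose column indices dominate $V_\beta$. Then $Y'=\{y_k:k<\omega\}$ is as required.

### The final model

The iteration adds dominating reals and Cohen reals cofinally often. Hence $V_\lambda$ satisfies
$$\mathfrak b=\mathrm{cov}(\mathrm{meagre})=\mathfrak c=\lambda .$$
Step 2 gives $\mathfrak p\ge\kappa$, so both additivities are at least $\kappa$ by (K1). The final matrix $\mathcal A$ is good, and the handling of tasks gives:

> **(D)** For every task $(j,\langle K_n:n\in I\rangle)$, some $a\in\mathcal A_j$ meets $\{n\}\times K_n$ for infinitely many $n\in I$.

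Given null sets $X_i$, for $i<\kappa$, let $D_i$ be the dense set of systems all of whose bodies miss $X_i$. Take $\gamma$ as in (G). If Lemma 4.2(a) was used there, its real $x$ lies in no $X_i$. Therefore $\mathrm{cov}(m^0)=\lambda$ in both models, and $\mathrm{cov}(\ell^0)=\lambda$ when $K$ is a point.

**Proof of Theorem 2.** Let $K$ be a point, and identify $Z$ with $\omega$. By (D), each $\mathcal I_j\cap[\omega]^\omega$ is dense open. By goodness, these sets have empty intersection. So $\mathfrak h\le\kappa$. By (K2), both additivities are at most $\kappa$. ∎

**Proof of Theorem 1.** Let $K=2^\omega$. Three things remain to be shown.

*First, $\mathrm{add}(\ell^0)=\lambda$.* Let $X_i\in\ell^0$ for $i<\kappa$, and define $D_i$ as above. By (G) and Lemma 4.2(b), there are $\bar p_i\in D_i$ and infinite sets $R_s$ with $R_s\setminus N(p_i^s)$ finite for all $i$ and $s$. We may assume $R_s$ consists of immediate successors of $s$.

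Since $\mathfrak b>\kappa$, we can remove finitely many elements from each $R_s$ so that, for each $i$, we have $R_s\subseteq N(p_i^s)$ for almost all $s$. Let $q$ be the Laver tree with empty stem and successor sets $R_s$. For each $i$, every branch of $q$ belongs to some $[p_i^s]$. So $[q]$ misses every $X_i$. By $(*)$, $\mathrm{add}(\ell^0)>\kappa$. Hence $\mathrm{cov}(\ell^0)=\lambda$ as well.

*Second, $\mathfrak h(\omega)=\lambda$.* Laver systems are just $\Sigma$-indexed sequences of infinite subsets of $\omega$. Any $\kappa$ dense open subsets of $(\mathcal P(\omega)/\mathrm{fin})^\Sigma$ give $\kappa$ dense sets of systems. The corresponding sequence $\langle R_s\rangle$ lies in all the given open sets. By homogeneity, $\mathfrak h(\omega)>\kappa$.

*Third, $\mathrm{add}(m^0)\le\kappa$.* Fix a continuous injection $e:\omega^\omega\to2^\omega$. Let $E_j$ be the set of Miller trees $r$ such that, for every $s\in\mathrm{Sp}(r)$, some $a\in\mathcal A_j$ satisfies
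$$\{n\}\times e\big[[r_{s^\frown n}]\big]\subseteq a\quad\text{whenever }s^\frown n\in r .$$
The set $E_j$ is open. To see that it is dense, let $p$ have stem $s$, and choose compact perfect sets $K_n\subseteq e[[p_{s^\frown n}]]$. Take $a$ from (D). For infinitely many $n$, continuity gives a splitting node $u_n\supseteq s^\frown n$ with $\{n\}\times e[[p_{u_n}]]\subseteq a$. Make these $u_n$ the next splitting nodes, and repeat above each of them. The resulting tree is in $E_j$.

Choose a maximal antichain $A_j\subseteq E_j$ by Lemma 2.1. The set $X_j=\omega^\omega\setminus\bigcup_{r\in A_j}[r]$ is null. Suppose some Miller tree $p$ has a body missing every $X_j$.

For each $j$, the set $[p]$ is covered by fewer than $\mathfrak c=\mathrm{cov}(\mathrm{meagre})$ closed sets $[r]$ with $r\in A_j$. One of them has interior in $[p]$. So there are $s_j\in\mathrm{Sp}(p)$ and $r_j\in E_j$ with $p_{s_j}\subseteq r_j$.

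One node $s$ equals $s_j$ for unboundedly many $j$. Choose $y_n\in[p_{s^\frown n}]$ whenever $s^\frown n\in p$. The selector consisting of the points $(n,e(y_n))$ belongs to unboundedly many $\mathcal I_j$, hence to all. This contradicts goodness. Thus $\bigcup_{j<\kappa}X_j\notin m^0$. ∎

## 6. Proof of Theorem 3

Let $\mathbb T_s$ be the set of trees with stem $s$, ordered by $\le^*$. Two members are compatible exactly when they have a common pure subtree. Choosing cones diagonally shows that $\mathbb T_s$ is $\sigma$-closed. Up to equivalence of conditions, its part below any condition is isomorphic to $\mathbb T_\emptyset$.

A condition *decides* a maximal antichain if it is compatible with exactly one member. Let $\theta$ be the least size of a family of maximal antichains of $\mathbb T_s$ such that no condition decides them all. By homogeneity, $\theta$ is the distributivity number of the completion of $\mathbb T_s$. It is therefore regular, uncountable and independent of $s$.

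A maximal almost disjoint family on $\omega$ gives a maximal antichain of $\mathbb T_s$, by restricting only the successors of $s$. Hence $\theta\le\mathfrak h\le\mathfrak b$.

**Lemma 6.1.** $\theta\le\mathrm{add}(t^0)$.

*Proof.* Suppose $\mu=\mathrm{add}(t^0)<\theta$, and take $\langle X_\alpha:\alpha<\mu\rangle$ as in $(*)$. By Lemma 2.2(c), for each $\alpha$ there is a maximal antichain of $\mathbb T_\emptyset$ consisting of trees whose bodies miss $X_\alpha$. Let $p$ decide all these antichains, selecting members $c_\alpha$. Then every pure subtree of $p$ has a pure subtree contained in $c_\alpha$. We find $q$ with $q\le^*c_\alpha$ for all $\alpha$.

For $\mathbb M$, take $q=p$. If infinitely many cones of $p$ contained nodes outside $c_\alpha$, passing through those nodes would give a pure subtree incompatible with $c_\alpha$.

For $\mathbb L$, call $t\in p$ *$\alpha$-safe* if every pure subtree of $p_t$ has a pure subtree contained in $c_\alpha$. The root is safe, and safe nodes belong to $c_\alpha$. A safe node has only finitely many unsafe immediate successors, since otherwise we could glue their witnesses together. Choose $f_\alpha:\Sigma\to\omega$ bounding these successors. As $\mu<\mathfrak b$, some $f$ dominates every $f_\alpha$ modulo finite. Put
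$$q=\{t\in p:t(k)>f(t{\restriction}k)\text{ for all }k<|t|\}.$$
For each $\alpha$, almost all cones of $q$ consist of $\alpha$-safe nodes. So $q\le^*c_\alpha$.

In either case, since $\mu$ is regular and uncountable, one cone of $q$ is contained in $c_\alpha$ for unboundedly many $\alpha$. Its body misses every $X_\alpha$, a contradiction. ∎

**Lemma 6.2.** There are dense open sets $E_\alpha\subseteq\mathbb T$, for $\alpha<\theta$, with the following property. For each tree $p$ there is $\alpha$ such that every maximal antichain contained in $E_\alpha$ has $\mathfrak c$ members compatible with $p$.

*Proof.* For each $s$, choose maximal antichains $\mathcal C_\alpha^s$ of $\mathbb T_s$, for $\alpha<\theta$, such that no condition decides them all. By minimality of $\theta$, we may assume that each member of a later antichain decides all earlier ones. A condition deciding a later antichain then decides the earlier ones, and its later selection determines its earlier selections.

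Say that a system $\bar q$ *decides $\alpha$* if $q^s$ decides $\mathcal C^s_\alpha$ for every $s$. Denote the selected member by $c_\alpha^s(\bar q)$. These systems are dense, by Lemma 2.2(a) and (b). Let $E_\alpha$ consist of all subtrees of trees occurring in systems that decide $\alpha$. This set is dense open.

Every system has two extensions $\bar q,\bar r$ that decide some $\alpha$ and satisfy $c^s_\alpha(\bar q)\ne c^s_\alpha(\bar r)$ for all $s$. To see this, start with two copies of the system and treat the nodes $s$ in turn. Choose $\alpha_s$ such that the current $q^s$ does not decide $\mathcal C^s_{\alpha_s}$. Shrink $r^s$ below a member of that antichain, and shrink $q^s$ below a different member. At the end, take lower bounds deciding some $\alpha\ge\sup_s\alpha_s$.

Now let $p$ have stem $s_0$, and start with a system containing $p$. Repeat this splitting along $2^{<\omega}$. Choose $\alpha<\theta$ above the countably many ordinals used. Along each branch $y\in2^\omega$, take a lower bound $\bar p_y$ deciding $\alpha$. For every $s$, the map $y\mapsto c^s_\alpha(\bar p_y)$ is injective. Let $w_y$ be a common pure subtree of $p$ and $p_y^{s_0}$.

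Let $r\in E_\alpha$, as witnessed by $\bar q$. Suppose $r$ and $w_y$ have a common subtree, with stem $t$. Then $q^t$ and $p_y^t$ are compatible in $\mathbb T_t$, so $c^t_\alpha(\bar q)=c^t_\alpha(\bar p_y)$. For each $t$, this holds for at most one $y$. Thus $r$ is compatible with only countably many $w_y$.

Every $w_y$ is compatible with some member of a given maximal antichain in $E_\alpha$. So $\mathfrak c$ members of that antichain are compatible with $p$. ∎

**Proof of Theorem 3.** Choose maximal antichains $A_\alpha\subseteq E_\alpha$. A recursion of length $\mathfrak c$ gives labellings $g_\alpha:A_\alpha\to\mathfrak c$ such that any tree compatible with $\mathfrak c$ members of $A_\alpha$ is compatible with members of every label. By Lemma 6.2, for every $\xi<\mathfrak c$ the set
$$W_\xi=\bigcup_{\alpha<\theta}\{r\in A_\alpha:g_\alpha(r)=\xi\}$$
is predense.

(a) Send $\alpha$ to the label of the member of $A_\alpha$ in the generic filter. This maps $\theta$ onto the ground model continuum. Hence $\mathrm{col}(\mathbb T)\le\theta\le\mathrm{add}(t^0)$. Equality under $\mathfrak b=\mathfrak c$ follows from (K2).

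(b) Under $(H_{\mathbb T})$, Lemma 2.1 lets us choose each $A_\alpha$ with disjoint bodies. The sets $X_\xi=\omega^\omega\setminus\bigcup_{r\in W_\xi}[r]$ are null. A real belongs to at most one body from each $A_\alpha$, so it lies outside at most $\theta$ of the sets $X_\xi$. If $\theta<\mathfrak c$, the sets $X_\xi$ with $\xi<\theta^+$ therefore cover $\omega^\omega$. So $\mathrm{cov}(t^0)\le\theta^+$, which also holds trivially if $\theta=\mathfrak c$. Finally, $\theta\le\min\{\mathfrak h,\mathrm{add}(t^0)\}$.

(c) By (K1), $\mathrm{cov}(t^0)=\mathfrak c$ implies $(H_{\mathbb T})$. Apply (b). ∎
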